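\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\G}{\Gamma}
\newcommand{\qed}{\hfill\hbox{\rule{3pt}{6pt}} \medskip}
\newcommand{\proof}{{\sc Proof. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}

\title{ON BIPARTITE DISTANCE-BALANCED GRAPHS WITH A 2-CUT AT DISTANCE THREE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph is {\it distance-balanced} if the two ends of each edge are
strictly closer to equally many vertices. In [On the connectivity of bipartite
distance-balanced graphs, {\em European J. Combin.} {\bf 33} (2012), 237--247]
Miklavi\v{c} and \v{S}parl determined the bipartite distance-balanced graphs
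that can be disconnected by removing two vertices at distance three. We give a
short proof of their classification which uses no earlier result. The vertices
are arranged in a cyclic sequence of layers, and a single lemma carries the
required structure around the cycle.

As an application, we obtain bipartite distance-balanced graphs in which the
least distance between the vertices of a $2$-cut is four. This answers a
question from the same paper.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider finite simple graphs. Let $\G$ be a connected graph with vertex set
$V(\G)$ and distance function $d$. We write $N_i(u)$ for the set of vertices at
distance $i$ from $u$, and $N(u)$ for $N_1(u)$. A {\em $2$-cut} is a pair of
vertices $\{a,b\}$ such that $\G-\{a,b\}$ is disconnected. For an edge $uv$ put
$$
  W_{uv} = \{ z \in V(\G) \mid d(u,z) < d(v,z) \}.
$$
If $|W_{uv}| = |W_{vu}|$ for all edges $uv$, then $\G$ is called
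{\em distance-balanced}.

The study of these graphs began with Handa \cite{Ha}, and their name comes from
\cite{JKR}; see \cite{FH} for later developments. Handa proved that they have
no cut vertex, and asked whether the bipartite ones, apart from cycles, are
$3$-connected. Miklavi\v{c} and \v{S}parl \cite{MS} gave a family $W(m,\ell)$
of counterexamples. Their main theorem \cite[Theorem 3.7]{MS} says that this
family and the cycles account for all bipartite distance-balanced graphs having
a $2$-cut $\{a,b\}$ with $d(a,b)=3$. They also posed the following question.

\begin{question}[{\cite[Question 6.1]{MS}}]
\label{que}
Can a bipartite distance-balanced graph other than a cycle have a $2$-cut, but
no $2$-cut whose vertices are at distance less than $4$?
\end{question}

The purpose of this note is to prove their main theorem more simply (see
Theorem~\ref{thm:main}). The proof in \cite{MS}, which is the only one we know
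of, starts from several results of Handa and a $2$-cut of minimal distance.
Before its induction can begin, it has to show that one component contains no
vertex of a shortest $a$-$b$ path, that the other is complete bipartite, and
that a five-part lemma on distance layers holds. We need neither these
preparations nor the minimality of the cut. One inequality gives a cyclic
partition of the graph into layers (Lemma~\ref{lem:cyclic}). In these
coordinates the induction is a shift of an index (Lemma~\ref{lem:step}), and it
does not have to keep track of the sizes of the large layers. Those sizes come
at the end from two linear identities (Theorem~\ref{thm:ring}), which also give
the converse of the classification and a positive answer to Question~\ref{que}.

Several ideas below are taken from \cite{MS}. Lemma~\ref{lem:small} is a slight
extension of \cite[Lemma 2.2]{MS}, with the same proof. The comparison of
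$W_{xa}$ and $W_{yb}$ in Lemma~\ref{lem:cyclic} comes from the proof of
\cite[Theorem 3.7]{MS}; we use it as an inequality, and so can apply it at the
outset. The edges examined in Lemma~\ref{lem:step} correspond to those in
\cite[Lemma 3.4(iii)--(v)]{MS}. Everything we use is proved here.

\begin{convention}
\label{conv}
{\em From now on $\G$ is a connected bipartite distance-balanced graph with $n$
vertices. Since $\G$ is bipartite, the distance to a fixed vertex changes by
exactly $1$ along each edge. Thus, for every edge $uv$, the sets $W_{uv}$ and
$W_{vu}$ are complementary and have size $n/2$.}
\end{convention}

\section{Cyclic partitions}
\label{sec:cyclic}

In this section we show that a $2$-cut at distance three forces the vertices of
$\G$ into a cyclic sequence of layers. We begin with a lemma on small sets that
are cut off by at most two vertices.

\begin{lemma}
\label{lem:small}
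Let $\G$ be as in Convention~\ref{conv} and let $s,t$ be vertices, possibly
equal. Suppose that $S \subseteq V(\G) \setminus \{s,t\}$, that $|S|<n/2$, and
that all neighbours of vertices of $S$ lie in $S \cup \{s,t\}$. Then each
vertex of $S$ lies on a shortest $s$-$t$ path. In particular, $\G$ has no cut
vertex.
\end{lemma}
\proof
Put $g(z)=d(s,z)+d(t,z)$, and suppose that $g(z)>d(s,t)$ for some $z \in S$.
Follow a path from $z$ until it first meets $\{s,t\}$, where $g$ equals
$d(s,t)$. This path has an edge $vu$ with $v \in S$ and $g(u)<g(v)$, so $u$ is
closer than $v$ to both $s$ and $t$. Every path from $v$ to a vertex outside
$S$ meets $\{s,t\}$. Hence $W_{vu} \subseteq S$, contrary to $|S|<n/2$.

If $s$ were a cut vertex, then taking $t=s$ and a smallest component of $\G-s$
for $S$ would give a contradiction. \qed

Let $h \ge 3$. A {\em cyclic partition} of length $2h$ is a partition of the
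vertex set into nonempty {\em layers} $L_i$, indexed by the integers modulo
$2h$, such that every edge joins consecutive layers and every vertex of $L_i$
has a neighbour in each of $L_{i-1}$ and $L_{i+1}$. We write $w_i=|L_i|$, and
call $L_i$ {\em thin} if $w_i=1$.

\begin{lemma}
\label{lem:cyclic}
Let $\G$ be as in Convention~\ref{conv} and let $\{a,b\}$ be a $2$-cut with
$d(a,b)=3$. Then $\G$ has a cyclic partition, of some length $2h$, in which
$L_0$ and $L_{h+1}$ are thin.
\end{lemma}
\proof
Let $C$ be the vertex set of a smallest component of $\G-\{a,b\}$, and let
$H=\G-C$. As $\G$ has no cut vertex, each component of $\G-\{a,b\}$ contains a
neighbour of $a$ and a neighbour of $b$, so $H$ is connected. By
Lemma~\ref{lem:small}, every vertex of $C$ lies on a path $a,x,y,b$ with
$x \in P = C \cap N(a)$ and $y \in Q = C \cap N(b)$. Fix one such path.

The function $\delta(z)=d(a,z)-d(b,z)$ takes its values in $\{-3,-1,1,3\}$ and
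changes by at most $2$ along an edge. Split $V(H)$ into the sets $A$, $Z$ and
$B$ on which $\delta=-3$, $\delta=\pm 1$ and $\delta=3$, respectively. If
$z \in V(H) \cap W_{xa}$, then a shortest $x$-$z$ path avoids $a$ and so passes
through $b$. Thus $d(a,z)=d(x,z)+1=d(b,z)+3$, that is, $z \in B$. The vertices
of $P \setminus \{x\}$ are adjacent to $a$ and so are not in $W_{xa}$. Arguing
in the same way for $W_{yb}$, we get
\begin{equation}
\label{eq:first}
  W_{xa} \subseteq \{x\} \cup Q \cup B, \qquad
  W_{yb} \subseteq \{y\} \cup P \cup A.
\end{equation}
Adding the sizes gives $n \le 2+n-|Z|$. On the other hand, $\delta$ takes all
four values along an $a$-$b$ path in $H$. Therefore $Z=\{p,q\}$ with
$\delta(p)=-1$ and $\delta(q)=1$, and both inclusions in \eqref{eq:first} are
equalities. In particular, $|A|,|B|<n/2$.

The only possible edge between $A'=A \cup \{p\}$ and $B'=B \cup \{q\}$ is $pq$,
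and it is present because $H$ is connected. Put $r=d(a,p) \ge 1$. From
$\delta(p)=-1$ and $\delta(q)=1$ we obtain $d(b,p)=d(a,q)=r+1$ and $d(b,q)=r$.
By Lemma~\ref{lem:small} with $S=A \setminus \{a\}$, every vertex of $A'$ lies
on a shortest $a$-$p$ path. Such a path has length $r$, so it contains neither
$b$ nor $q$, and hence stays in $A'$. Likewise, every vertex of $B'$ lies on a
shortest $b$-$q$ path contained in $B'$. Now put $h=r+2$ and
$$
  L_1=P, \quad L_2=Q, \quad L_{-j}=A' \cap N_j(a), \quad
  L_{3+j}=B' \cap N_j(b) \qquad (0 \le j \le r).
$$
Here $L_0=\{a\}$, $L_3=\{b\}$, $L_{h+1}=\{q\}$ and $L_{h+2}=L_{-r}=\{p\}$. No
layer contains an edge, since $\G$ is bipartite. An edge meeting $C$, an edge
inside $A'$ or $B'$, and the edge $pq$ all join consecutive layers, and there
are no other edges. The paths found above, together with $pq$, give every
vertex a neighbour in both adjacent layers. \qed

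For a cyclic partition write $L[i,j]=L_i \cup L_{i+1} \cup \cdots \cup L_j$.
If $u \in L_i$ and $z \in L_{i-j}$ with $0 \le j \le h$, then $d(u,z) \ge j$.
Equality holds if one of $L_{i-j},\ldots,L_i$ is thin, since we can walk to
that layer from both $u$ and $z$. Consequently, for every edge $uv$ with
$u \in L_i$ and $v \in L_{i+1}$,
\begin{equation}
\label{eq:behind}
  L_{i-j} \subseteq W_{uv} \quad \mbox{if $0 \le j \le h-1$ and one of
  $L_{i-j},\ldots,L_i$ is thin.}
\end{equation}

\section{The main results}
\label{sec:main}

We now prove the classification. Call two layers {\em completely joined} if all
edges between them are present. The following lemma is the inductive step.

\begin{lemma}
\label{lem:step}
Let $\G$ be as in Convention~\ref{conv}, with a cyclic partition of length
$2h$. If $L_i$ and $L_{i+h+1}$ are thin, then $L_{i+h+2}$ and $L_{i+3}$ are
thin, and $L_{i+1}$ and $L_{i+2}$ are completely joined.
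\end{lemma}
\proof
We may take $i=0$. Let $L_0=\{s\}$ and $L_{h+1}=\{t\}$, and choose any
$s' \in L_1$ and $t' \in L_{h+2}$. The set $W_{ss'}$ contains $L[1-h,0]$ by
\eqref{eq:behind}, and it contains $L_1 \setminus \{s'\} \subseteq N(s)$. The
same reasoning applies to the edge $tt'$, so
\begin{equation}
\label{eq:second}
  W_{s's} \subseteq \{s'\} \cup L[2,h], \qquad
  W_{t't} \subseteq \{t'\} \cup L[h+3,2h+1].
\end{equation}
The two intervals cover each layer once, except for $L_{h+1}$ and $L_{h+2}$.
Adding the sizes gives $n \le 2+n-1-w_{h+2}$. Hence $L_{h+2}$ is thin and both
inclusions are equalities. It follows that $|L[2,h]|=n/2-1$ and
$L_2 \subseteq W_{s's}$. The vertices of $L_2$ are at distance $2$ from $s$, so
they are adjacent to $s'$. As $s'$ was arbitrary, $L_1$ and $L_2$ are
completely joined.

Next choose any $y \in L_3$ and a neighbour $x \in L_2$ of $y$. The set
$W_{xy}$ contains $x$ and $L_1 \subseteq N(x)$, and it contains $L[3-h,0]$ by
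\eqref{eq:behind}. Thus
$$
  W_{yx} \subseteq L[2,h+2] \setminus \{x\}.
$$
The right side has $(n/2-1)+2-1=n/2$ elements, so equality holds again. Each
vertex of $L_2 \setminus \{x\}$ is at distance $2$ from $x$ and lies in
$W_{yx}$, so it is adjacent to $y$. As $y$ was arbitrary, $L_2$ and $L_3$ are
completely joined. A second vertex of $L_3$ would now be adjacent to $x$,
contrary to $L_3 \subseteq W_{yx}$. Hence $L_3$ is thin. \qed

It remains to understand cyclic partitions in which all consecutive layers are
completely joined.

\begin{construction}
\label{con:ring}
{\em Let $h \ge 3$ and let $w=(w_i)$ be a sequence of positive integers indexed
modulo $2h$. The graph $R(w)$ consists of disjoint independent sets $L_i$ of
sizes $w_i$, with $L_i$ and $L_{i+1}$ completely joined for all $i$, and has no
other edges. For $m \ge 2$ and $\ell \ge 3$, the graph $W(m,\ell)$ of
\cite{MS} is $R(w)$, where $(w_0,\ldots,w_{4\ell-1})$ consists of $\ell$ copies
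of the block $(1,m,m,1)$.}
\end{construction}

\begin{theorem}
\label{thm:ring}
The graph $R(w)$ is bipartite. It is distance-balanced if and only if there is
an integer $k$ such that
\begin{equation}
\label{eq:ring}
  w_{i-1}+w_{i+1} = w_i+w_{i+h} = k \qquad \mbox{for all $i$.}
\end{equation}
\end{theorem}
\proof
The parity of the index gives a bipartition. Let $n$ be the order of $R(w)$.
Vertices in different layers have the same distance as their indices have on
the $2h$-cycle, and distinct vertices in one layer are at distance $2$. So for
$u \in L_i$ and $v \in L_{i+1}$ we have
$W_{vu}=(L_i \setminus \{u\}) \cup \{v\} \cup L[i+2,i+h]$, a set of size
$$
  F_i=w_i+(w_{i+2}+\cdots+w_{i+h}).
$$
The graph is distance-balanced precisely when $F_i=n/2$ for all $i$. Writing
$k_i=w_i+w_{i+h}$, we have
$$
  F_i+F_{i+h}=n+k_i-k_{i+1}, \qquad F_i-F_{i-1}=k_i-(w_{i-1}+w_{i+1}).
$$
If all $F_i$ equal $n/2$, then the first identity shows that $k_i$ is constant
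and the second gives \eqref{eq:ring}. Conversely, under \eqref{eq:ring} the
second identity shows that $F_i$ is constant, and the first that its value is
$n/2$. \qed

\begin{theorem}[Miklavi\v{c} and \v{S}parl \cite{MS}]
\label{thm:main}
A bipartite distance-balanced graph $\G$ having a $2$-cut $\{a,b\}$ with
$d(a,b)=3$ is a cycle or is isomorphic to $W(m,\ell)$ for some $m \ge 2$ and
some odd $\ell \ge 3$. Conversely, each of these graphs $W(m,\ell)$ is
bipartite and distance-balanced and has such a $2$-cut.
\end{theorem}
\proof
Take the cyclic partition from Lemma~\ref{lem:cyclic}, and call an integer $i$
{\em admissible} if $L_i$ and $L_{i+h+1}$ are thin. Thus $0$ is admissible. If
$i$ is admissible, then so is $i+h+2$ by Lemma~\ref{lem:step}, because
$(i+h+2)+h+1 \equiv i+3 \pmod{2h}$. Applying this twice, we see that $i+4$ is
admissible. By periodicity, all multiples of $4$ are admissible.

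By Lemma~\ref{lem:step}, $L_j$ is therefore thin for all integers
$j \equiv 0,3 \pmod 4$, and $L_j$ and $L_{j+1}$ are completely joined for
$j \equiv 1 \pmod 4$. Every other pair of consecutive layers includes a thin
layer, and so is completely joined as well. Hence $\G \cong R(w)$, and
\eqref{eq:ring} holds for some $k$. Put $m=k-1$. Since $w_j+w_{j+2}=k$,
$$
  w_j=1 \ \mbox{ for } j \equiv 0,3 \pmod 4, \qquad
  w_j=m \ \mbox{ for } j \equiv 1,2 \pmod 4.
$$
If $m=1$, then $\G$ is a cycle. Otherwise $w_{h-1}=k-w_{-1}=m$ and
$w_h=k-w_0=m$ force $h \equiv 2 \pmod 4$. So $h=2\ell$ with $\ell$ odd, where
$\ell \ge 3$ because $h \ge 3$, and $\G \cong W(m,\ell)$.

Conversely, for odd $\ell$ the sequence defining $W(m,\ell)$ has
$w_{i+h}=w_{i+2}$, and so satisfies \eqref{eq:ring} with $k=m+1$. The set
$L_0 \cup L_3$ is a $2$-cut whose vertices are at distance $3$. \qed

\section{An application}
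\label{sec:appl}

Condition \eqref{eq:ring} has further solutions with thin layers. They answer
Question~\ref{que}; we are not aware of an earlier answer.

\begin{proposition}
\label{prop:four}
Let $k \ge 4$ and $2 \le c \le k-2$ be integers, let $\ell \ge 3$ be odd, and
let $w$ consist of $\ell$ copies of the block $(1,c,k-1,k-c)$. Then $R(w)$ is a
$k$-regular bipartite distance-balanced graph of order $2k\ell$, in which the
least distance between the vertices of a $2$-cut is $4$.
\end{proposition}
\proof
We have $w_i+w_{i+2}=k$ for all $i$, so $R(w)$ is $k$-regular of order
$2k\ell$. Since $w$ has period $4$ and $h=2\ell \equiv 2 \pmod 4$, condition
\eqref{eq:ring} holds and Theorem~\ref{thm:ring} applies. Deleting two vertices
leaves $R(w)$ connected unless two layers become empty. The thin layers are
those whose index is divisible by $4$, and the union of any two of them is a
$2$-cut. These are therefore all the $2$-cuts, and the least distance is $4$.
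\qed

The smallest of these graphs has $24$ vertices and layer sizes $1,2,3,2$,
repeated three times.

\section{Directions for future research}
\label{sec:research}

The hypothesis $d(a,b)=3$ entered the proof only through
Lemma~\ref{lem:cyclic}. The general classification problem
\cite[Problem 6.2]{MS} is not settled here, but our results suggest a possible
answer to it.

\begin{question}
Is every bipartite distance-balanced graph with a $2$-cut either the $4$-cycle
or isomorphic to a graph $R(w)$?
\end{question}

Every solution of \eqref{eq:ring} satisfies $w_{i+4}=w_i$. A positive answer
would thus imply that each such graph has a $2$-cut whose vertices are at
distance at most $4$.

\begin{thebibliography}{9}
\begin{footnotesize}

\bibitem{FH} B.~Fern\'andez, A.~Hujdurovi\'c, On some problems regarding
distance-balanced graphs, arXiv:2201.02430.

\bibitem{Ha} K.~Handa, Bipartite graphs with balanced $(a,b)$-partitions,
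{\em Ars Combin.} {\bf 51} (1999), 113--119.

\bibitem{JKR} J.~Jerebic, S.~Klav\v{z}ar, D.~F.~Rall, Distance-balanced graphs,
{\em Ann. Combin.} {\bf 12} (2008), 71--79.

\bibitem{MS} \v{S}.~Miklavi\v{c}, P.~\v{S}parl, On the connectivity of
bipartite distance-balanced graphs, {\em European J. Combin.} {\bf 33} (2012),
237--247. Statement numbers refer to the version arXiv:1102.0127.

\end{footnotesize}
\end{thebibliography}
\end{document}
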